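\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bra}[1]{\left\langle #1\right|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{defn}{Definition}
\newtheorem*{lem}{Lemma}
\newtheorem*{thm}{Theorem}

\title{A short proof of the de Gier--Wheeler summation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of de Gier and Wheeler that expresses a symmetric Macdonald polynomial through nested sums of Hecke operators. Up to a power of $q$, the coefficients in each sum are monomial coefficients of a single non-symmetric Macdonald polynomial. We compute them from its eigenvalue equations by summing a geometric series. No matrix product, Yang--Baxter equation or combinatorial model is needed.
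\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomials \cite{MacdBook} form a basis of the symmetric polynomials over $\mathbb{Q}(q,t)$, which contains the Schur, Hall--Littlewood and Jack bases as limiting cases. They are usually introduced by orthogonalizing the monomial symmetric functions $m_\lambda$ along the dominance order $<$.

\begin{defn}
The symmetric functions $P_\lambda$ are determined by two conditions: $P_\lambda-m_\lambda$ is a linear combination of the $m_\mu$ with $\mu<\lambda$, and distinct $P_\lambda$ are orthogonal for the scalar product of \cite[Chapter VI, (1.5)]{MacdBook}. The Macdonald polynomial $P_\lambda(x_1,\dots,x_n;q,t)$ is the restriction of $P_\lambda$ to $n$ variables.
\end{defn}

De Gier and Wheeler \cite{dGW} found a formula that builds $P_\lambda$ one column at a time, using Hecke operators and fully factorized coefficients. They deduced it from the matrix product formula of Cantini, de Gier and Wheeler \cite{CdGW}. That route requires a solution of the Yang--Baxter algebra in terms of $t$-bosons, its reduction to a solution of the Zamolodchikov--Faddeev algebra, and the evaluation of traces over Fock spaces. Corteel, Mandelshtam and Williams \cite{CMW} later obtained a recursion of the same shape from multiline queues, and Guo and Ram \cite{GR} gave one that removes a single box. To reach the factorized coefficients from either of these, one would still have to evaluate a sum over queues or fillings.

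This note proves the formula directly from the basic properties of the non-symmetric Macdonald polynomials $E_\eta$. Removing the first column of $\lambda$ turns $E_\lambda$ into $E_\eta$, where $\eta$ is a string of zeros followed by a partition. For such $\eta$, the eigenvalue equations give a simple recurrence for the coefficients of the permutations of $x^\eta$, and its solution is the product found in \cite{dGW}.

\section{Notation}

\subsection{Partitions and compositions}

Compositions are elements of $\mathbb{Z}_{\geq0}^n$, and partitions are weakly decreasing compositions. For a composition $\mu$ we put $x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}$ and $|\mu|=\mu_1+\dots+\mu_n$, and we write $\mu^+$ for its decreasing rearrangement. The coefficient of $x^\mu$ in a polynomial $g$ is denoted by $\bra{\mu}g$.

For a partition $\lambda$, let $\lambda'_i=\#\{k:\lambda_k\geq i\}$ and $x_\lambda=x_1\cdots x_{\lambda'_1}$. We truncate $\lambda$ in two ways:
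\begin{align*}
\lambda[i]_k=\begin{cases}\lambda_k,&\lambda_k>i,\\0,&\lambda_k\leq i,\end{cases}
\qquad\qquad
\lambda^{(i)}_k=\max(\lambda_k-i,0).
\end{align*}
Thus $\lambda^{(i)}$ is $\lambda$ without its first $i$ columns, and it arises from $\lambda[i]$ by subtracting $i$ from each non-zero part. For compositions $\kappa,\mu$ and $j\geq1$ we set, following \cite{dGW},
\begin{align*}
a_j(\kappa,\mu)=\#\{k:\kappa_k=0,\ \mu_k=j\},
\qquad
b_j(\kappa,\mu)=\#\{k:\kappa_k=j>\mu_k\}.
\end{align*}

\subsection{Permutations}

Write $\sigma\circ\lambda=(\lambda_{\sigma_1},\dots,\lambda_{\sigma_n})$. The set $S_\lambda\subseteq S_n$ contains one permutation $\sigma$ for each distinct rearrangement $\sigma\circ\lambda$ of the partition $\lambda$, namely the shortest. It depends only on which parts of $\lambda$ are equal, so $S_{\lambda[i]}=S_{\lambda^{(i)}}$. The transposition $s_k$ exchanges the entries in positions $k$ and $k+1$ of a composition, and the variables $x_k$ and $x_{k+1}$ of a polynomial.

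\subsection{Hecke algebra}

On $\mathbb{Q}(q,t)[x_1,\dots,x_n]$ we use the operators
\begin{align}
\label{hecke}
T_k=t-\frac{tx_k-x_{k+1}}{x_k-x_{k+1}}(1-s_k)\quad(1\leq k<n),
\qquad
(\omega g)(x_1,\dots,x_n)=g(qx_n,x_1,\dots,x_{n-1}).
\end{align}
The $T_k$ satisfy the braid relations and $(T_k-t)(T_k+1)=0$. For $\sigma\in S_\lambda$, take a shortest sequence $s_{k_1},\dots,s_{k_d}$ which, applied in this order, turns $\lambda$ into $\sigma\circ\lambda$. Each step moves a larger part to the right of a smaller one. We put $T_\sigma=T_{k_d}\cdots T_{k_1}$, which by the braid relations does not depend on the sequence. The Cherednik operators are
\begin{align*}
Y_p=(tT_p^{-1})\cdots(tT_{n-1}^{-1})\,\omega\,T_1\cdots T_{p-1},
\qquad 1\leq p\leq n.
\end{align*}

\subsection{Non-symmetric Macdonald polynomials}

We need four standard facts about the polynomials $E_\eta$, where $\eta$ is any composition.

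\begin{itemize}
\item[(E1)] \emph{Triangularity.} We have $\bra{\eta}E_\eta=1$. If another monomial $x^\mu$ occurs in $E_\eta$, then $|\mu|=|\eta|$, and either $\mu^+<\eta^+$, or $\mu^+=\eta^+$ and $\mu_p<\eta_p$ at the last position $p$ where $\mu$ and $\eta$ differ.

\item[(E2)] \emph{Eigenvalues.} $Y_pE_\eta=q^{\eta_p}\,t^{\#\{k\,:\,\eta_k<\eta_p\}+\#\{k<p\,:\,\eta_k=\eta_p\}}\,E_\eta$.

\item[(E3)] \emph{Symmetrization.} For a partition $\nu$, the space $V_\nu={\rm span}\{E_\eta:\eta^+=\nu\}$ is stable under all $T_k$ and contains $P_\nu$. Being stable under $Y_1$, it is also stable under $\omega$.

\item[(E4)] \emph{Knop--Sahi relation.} $E_{(\eta_n+1,\eta_1,\dots,\eta_{n-1})}=q^{\eta_n}\,x_1\,\omega^{-1}E_\eta$.
\end{itemize}

The first three belong to the foundations of the theory \cite{Cher}, \cite[Chapter 5]{MacdAffine}, and the fourth is from \cite{Knop,Sahi}. A full account for $GL_n$ is given in \cite[Sections 3 and 5]{GR}. Our $E_\eta$ are those of \cite[Section 2.1]{HHL}, which contains (E4) and the Bruhat triangularity of which (E1) is a weak form. Our $Y_p$ is $t^{n-p}$ times the operator of \cite[Section 1.4]{CMW}.

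\section{Main formula}

\begin{thm}[de Gier--Wheeler \cite{dGW}]
For every partition $\lambda=(\lambda_1,\dots,\lambda_n)$, with $r=\lambda_1$,
\begin{align}
\label{main}
P_\lambda(x_1,\dots,x_n;q,t)
=
\sum_{\sigma\in S_\lambda}T_\sigma\circ x_\lambda\circ
\prod_{i=1}^{r-1}
\left(
\sum_{\sigma\in S_{\lambda[i]}}
C_i\big(\lambda[i-1],\sigma\circ\lambda[i]\big)\,T_\sigma\circ x_{\lambda[i]}\circ
\right)1,
\end{align}
where the factors are written from left to right in order of increasing $i$. Here $C_i(\kappa,\mu)=0$ if $0<\kappa_k<\mu_k$ for some $k$, and in all other cases
\begin{align}
\label{coeff}
C_i(\kappa,\mu)
=
\prod_{j=i+1}^{r}
\left(
q^{(j-i)a_j(\kappa,\mu)}
\prod_{k=1}^{b_j(\kappa,\mu)}
\frac{1-t^k}{1-q^{j-i}t^{\kappa'_i-\kappa'_j+k}}
\right).
\end{align}
\end{thm}

Note that $\kappa'_i-\kappa'_j=\lambda'_i-\lambda'_j$ when $\kappa=\lambda[i-1]$. The proof occupies Section \ref{sec:proof}, and the Appendix works through its main step in an example.

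Several ingredients have appeared before. As in \cite{dGW}, the theorem is reached by iterating a column recursion, here \eqref{column}; what differs is the proof of that recursion. The polynomials $T_\sigma E_\nu$ are the $q$KZ family of Kasatani and Takeyama \cite{KT}, and \eqref{sym} is known \cite{CdGW,CMW}. Carrying one entry around the ring is the usual way to evaluate $Y_p$ on that family \cite{KT,CMW}, and we apply the same device to coefficients. The recursion of \cite{GR} also uses (E4) to strip off the first column. Finally, products like those in \eqref{product} occur in the fused $R$-matrix of Cramp\'e and Poulain d'Andecy \cite{CP}, although fusion plays no part below.

\section{Proof}
\label{sec:proof}

Fix a partition $\nu$, and call a monomial $x^\mu$ \emph{lower} if $\mu^+<\nu$. By \eqref{hecke}, $T_k$ acts as $t$ on polynomials symmetric in $x_k,x_{k+1}$, and
\begin{align*}
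T_k\big(x_k^ax_{k+1}^b\big)=x_k^bx_{k+1}^a+(1-t)\sum_{b<c<a}x_k^cx_{k+1}^{a+b-c}
\qquad\text{for }a>b.
\end{align*}
Hence $T_k$ preserves the span of the lower monomials. Modulo this span, for $\mu^+=\nu$,
\begin{align}
\label{monomials}
T_kx^\mu\equiv
\begin{cases}
x^{s_k\mu},&\mu_k>\mu_{k+1},\\
t\,x^\mu,&\mu_k=\mu_{k+1},\\
t\,x^{s_k\mu}+(t-1)x^\mu,&\mu_k<\mu_{k+1}.
\end{cases}
\end{align}

We draw two consequences. First, $E_\nu\equiv x^\nu$ by (E1), because any other rearrangement of $\nu$ exceeds $\nu$ at the last position where they differ. So $T_\sigma E_\nu\equiv x^{\sigma\circ\nu}$ for $\sigma\in S_\nu$. These $|S_\nu|$ elements of $V_\nu$ are independent, hence a basis, and
\begin{align}
\label{expand}
g=\sum_{\sigma\in S_\nu}\big(\bra{\sigma\circ\nu}g\big)\,T_\sigma E_\nu
\qquad\text{for all }g\in V_\nu.
\end{align}
In particular, since $P_\nu\in V_\nu$ and $P_\nu\equiv m_\nu$,
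\begin{align}
\label{sym}
P_\nu=\sum_{\sigma\in S_\nu}T_\sigma E_\nu.
\end{align}
Second, elements of $V_\nu$ involve only monomials $x^\mu$ with $\mu^+\leq\nu$. Transposing \eqref{monomials} and using the definition of $\omega$, we obtain the following identities between functionals on $V_\nu$, for $\mu^+=\nu$:
\begin{align}
\label{ruleT}
\bra{\mu}T_k&=
\begin{cases}
t\bra{s_k\mu},&\mu_k\geq\mu_{k+1},\\
\bra{s_k\mu}+(t-1)\bra{\mu},&\mu_k<\mu_{k+1},
\end{cases}
\\
\label{ruleW}
\bra{\mu}\omega&=q^{\mu_n}\bra{\mu_n,\mu_1,\dots,\mu_{n-1}}.
\end{align}
The first line of \eqref{ruleT} also says that $\bra{\mu}tT_k^{-1}=\bra{s_k\mu}$ when $\mu_k\leq\mu_{k+1}$.

The only real computation is the following.

\begin{lem}
Let $\eta=(0^N,\nu_1,\dots,\nu_\ell)$, where $N+\ell=n$ and $\nu_1\geq\dots\geq\nu_\ell\geq0$, and put $z_j=q^j\,t^{\#\{k\leq\ell\,:\,\nu_k<j\}}$. Call a rearrangement $\mu$ of $\eta$ \emph{admissible} if $\mu_k\leq\eta_k$ for all $k>N$. Then
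\begin{align}
\label{product}
\bra{\mu}E_\eta=\prod_{j\geq1}\prod_{k=1}^{b_j(\eta,\mu)}\frac{1-t^k}{1-z_jt^k}
\end{align}
for admissible $\mu$, and $\bra{\mu}E_\eta=0$ for all other rearrangements of $\eta$.
\end{lem}

\begin{proof}
Write $c(\mu)=\bra{\mu}E_\eta$. We use induction on $\mu$ in lexicographic order. The case $\mu=\eta$ is clear. Otherwise let $p$ be the last position where $\mu$ and $\eta$ differ. Then $(\mu_1,\dots,\mu_p)$ is a rearrangement of $(\eta_1,\dots,\eta_p)$, which forces $p>N$. If $\mu_p>\eta_p$, then $\mu$ is not admissible, and $c(\mu)=0$ by (E1).

So let $\mu_p<\eta_p=j$. The word $(\eta_1,\dots,\eta_p)$ consists of $N$ zeros, some entries larger than $j$, and a final block of $m\geq1$ entries equal to $j$. Therefore $\mu_p=0$, and $(\mu_1,\dots,\mu_{p-1})$ consists of $N-1$ zeros, $m$ copies of $j$, and entries larger than $j$. For $1\leq e\leq m$, let $\mu^{e}$ be obtained from $\mu$ by exchanging $\mu_p$ with the $e$-th of these copies of $j$, counted from the left.

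We apply $\bra{\mu}$ to the equation (E2), which here reads $Y_pE_\eta=z_jt^{N-1+m}E_\eta$. Since $\mu_p=0$,
\begin{align*}
\bra{\mu}(tT_p^{-1})\cdots(tT_{n-1}^{-1})\,\omega=\bra{0,\mu_1,\dots,\mu_{p-1},\mu_{p+1},\dots,\mu_n}.
\end{align*}
Next come $T_1,\dots,T_{p-1}$, in this order. When $T_k$ acts, position $k+1$ holds $\mu_k$, and we call the entry in position $k$ the \emph{carrier}; initially it is $0$. By \eqref{ruleT}, a carrier that is at least $\mu_k$ passes $\mu_k$ with weight $t$. A smaller carrier either passes with weight $1$, or stays behind with weight $t-1$ and is replaced as carrier by $\mu_k$.

Thus each replacement increases the carrier, and the last carrier ends in position $p$. Every resulting composition agrees with $\eta$ beyond $p$, so by (E1) it contributes nothing if its last carrier exceeds $j$. In the remaining terms, either the carrier is never replaced, which gives $\mu$, or it is replaced just once, by the $e$-th copy of $j$, which gives $\mu^e$. In these terms each zero is passed with weight $t$ and each entry larger than $j$ with weight $1$. A copy of $j$ is passed with weight $1$ before the replacement and with weight $t$ after it. Hence
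\begin{align*}
z_jt^{N-1+m}c(\mu)=t^{N-1}\Big(c(\mu)+(t-1)\sum_{e=1}^mt^{m-e}c(\mu^e)\Big),
\end{align*}
that is,
\begin{align}
\label{recurrence}
(1-z_jt^m)\,c(\mu)=(1-t)\sum_{e=1}^mt^{m-e}c(\mu^e).
\end{align}

Each $\mu^e$ precedes $\mu$ lexicographically, so the lemma holds for it. Moreover $\mu^e$ is admissible exactly when $\mu$ is, because the exchanged entries are $0$ and $j$, while $\eta_k\geq j$ for $N<k\leq p$. If $\mu$ is not admissible, \eqref{recurrence} therefore gives $c(\mu)=0$.

Suppose that $\mu$ is admissible, and let $\gamma$ be the right side of \eqref{product}. In the block of positions $p-m<k\leq p$, where $\eta_k=j$, the entries of $\mu$ are $0$ or $j$, and exactly $b=b_j(\eta,\mu)\geq1$ of them are $0$. So the first $b$ copies of $j$ lie to the left of the block, in positions where $\eta_k=0$ or $\eta_k>j$, and the other $m-b$ lie inside it. Passing from $\mu$ to $\mu^e$ thus lowers $b_j$ by one if $e\leq b$, preserves $b_j$ if $e>b$, and never changes $b_h$ for $h\neq j$. By induction,
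\begin{align*}
c(\mu^e)=\gamma\,\frac{1-z_jt^b}{1-t^b}\quad(e\leq b),
\qquad\qquad
c(\mu^e)=\gamma\quad(e>b).
\end{align*}
The right side of \eqref{recurrence} is then
\begin{align*}
\gamma\Big(t^{m-b}(1-z_jt^b)+1-t^{m-b}\Big)=\gamma\,(1-z_jt^m),
\end{align*}
and so $c(\mu)=\gamma$.
\end{proof}

We now turn to the partition $\lambda$ of the theorem. The case $r=0$ is trivial, so let $1\leq i\leq r$, and put
\begin{align*}
\ell=\lambda'_i,\qquad N=n-\ell,\qquad \nu=\lambda^{(i)},\qquad \eta=(0^N,\nu_1,\dots,\nu_\ell).
\end{align*}
Applying (E4) $\ell$ times leads from $\eta$ to $\lambda^{(i-1)}$. Since $\omega^{-1}x_k=x_{k+1}\omega^{-1}$ for $k<n$, and $\omega^n$ acts as $q^{|\nu|}$ on $V_\nu$, we obtain
\begin{align}
\label{rotate}
E_{\lambda^{(i-1)}}=q^{|\nu|}\,x_1\cdots x_\ell\,\omega^{-\ell}E_\eta=x_{\lambda[i-1]}\,\omega^NE_\eta.
\end{align}
We expand $\omega^NE_\eta\in V_\nu$ by \eqref{expand}. For $\sigma\in S_\nu=S_{\lambda[i]}$ and $\rho=\sigma\circ\nu$, the rule \eqref{ruleW} gives
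\begin{align*}
\bra{\rho}\omega^NE_\eta=q^{\rho_{\ell+1}+\dots+\rho_n}\bra{\tilde\rho}E_\eta,
\qquad
\tilde\rho=(\rho_{\ell+1},\dots,\rho_n,\rho_1,\dots,\rho_\ell).
\end{align*}
Let $\kappa=\lambda[i-1]$ and $\mu=\sigma\circ\lambda[i]$. Subtracting $i$ from the non-zero parts turns $\kappa$ into $\nu$ and $\mu$ into $\rho$, and the non-zero parts of $\kappa$ are its first $\ell$. Hence $\tilde\rho$ is admissible exactly when no $k$ has $0<\kappa_k<\mu_k$. Furthermore,
\begin{align*}
\rho_{\ell+1}+\dots+\rho_n=\sum_{j=i+1}^r(j-i)\,a_j(\kappa,\mu),
\qquad
b_{j-i}(\eta,\tilde\rho)=b_j(\kappa,\mu),
\qquad
z_{j-i}=q^{j-i}t^{\kappa'_i-\kappa'_j},
\end{align*}
the last two for $i<j\leq r$. The lemma now says that $\bra{\rho}\omega^NE_\eta=C_i(\kappa,\mu)$, and \eqref{rotate} becomes
\begin{align}
\label{column}
E_{\lambda^{(i-1)}}=x_{\lambda[i-1]}\sum_{\sigma\in S_{\lambda[i]}}C_i\big(\lambda[i-1],\sigma\circ\lambda[i]\big)\,T_\sigma E_{\lambda^{(i)}}.
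\end{align}
For $i=r$ this reads $E_{\lambda^{(r-1)}}=x_{\lambda[r-1]}$, as $E_0=1$. Start from \eqref{sym} for the partition $\lambda=\lambda^{(0)}$, and substitute \eqref{column} for $i=1,\dots,r$ in turn. The result is \eqref{main}, and the theorem is proved. \qed

\section{Specializations}

The special cases treated in \cite{dGW} are visible in the two factors $q^{\rho_{\ell+1}+\dots+\rho_n}$ and $\bra{\tilde\rho}E_\eta$ that make up $C_i$.

\subsection{Monomial and Hall--Littlewood polynomials}

At $t=1$ the second factor vanishes unless $\tilde\rho$ is admissible and all $b_j(\eta,\tilde\rho)$ are zero, which means $\rho=\nu$. At $q=0$ the first factor vanishes unless $\rho_{\ell+1}=\dots=\rho_n=0$, and admissibility again forces $\rho=\nu$. In both cases \eqref{column} has a single term, and $P_\lambda=\sum_{\sigma\in S_\lambda}T_\sigma x^\lambda$.

\subsection{Jack and $q$--Whittaker polynomials}

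In the limit $q=t^\alpha$, $t\to1$, the first factor tends to $1$ and each ratio in \eqref{coeff} tends to $k/\big((j-i)\alpha+\lambda'_i-\lambda'_j+k\big)$. At $t=0$ the second factor equals $1$ for every admissible $\tilde\rho$, so only the power of $q$ remains.

\appendix

\section{An explicit example}

Take $\lambda=(2,2,1,1,0,0)$ and $i=1$, so that $N=2$, $\eta=(0,0,1,1,0,0)$ and $z_1=qt^2$. Admissible compositions end in two zeros, which we omit. Starting from $c(0011)=1$, the recurrence \eqref{recurrence} gives
\begin{align*}
(1-qt^3)\,c(1001)&=(1-t)\,c(0011),\\
(1-qt^4)\,c(1010)&=(1-t)\big(t\,c(0011)+c(1001)\big),\\
(1-qt^4)\,c(1100)&=(1-t)\big(t\,c(0101)+c(1001)\big).
\end{align*}
The first two equations also hold with the first two entries exchanged. Hence $c(1001)$, $c(0101)$, $c(1010)$ and $c(0110)$ all equal $(1-t)/(1-qt^3)$, and $c(1100)$ is this number times $(1-t^2)/(1-qt^4)$. By \eqref{rotate},
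\begin{align*}
E_\lambda=x_1x_2x_3x_4\left(x_1x_2+\frac{q(1-t)}{1-qt^3}(x_1+x_2)(x_5+x_6)+\frac{q^2(1-t)(1-t^2)}{(1-qt^3)(1-qt^4)}\,x_5x_6\right).
\end{align*}
This agrees with the sum over nine non-attacking fillings displayed in \cite[Section 1]{GR}.

\begin{thebibliography}{99}

\bibitem{CdGW} L.~Cantini, J.~de~Gier and M.~Wheeler, \textit{Matrix product formula for Macdonald polynomials}, J. Phys. A \textbf{48} (2015), 384001; arXiv:1505.00287.

\bibitem{Cher} I.~Cherednik, \textit{Nonsymmetric Macdonald polynomials}, Internat. Math. Res. Notices (1995), no.~10, 483--515.

\bibitem{CMW} S.~Corteel, O.~Mandelshtam and L.~Williams, \textit{From multiline queues to Macdonald polynomials via the exclusion process}, Amer. J. Math. \textbf{144} (2022), 395--436; arXiv:1811.01024.

\bibitem{CP} N.~Cramp\'e and L.~Poulain d'Andecy, \textit{Baxterisation of the fused Hecke algebra and $R$-matrices with $gl(N)$-symmetry}, arXiv:2004.05035.

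\bibitem{dGW} J.~de~Gier and M.~Wheeler, \textit{A summation formula for Macdonald polynomials}, Lett. Math. Phys. \textbf{106} (2016), 381--394; arXiv:1506.06597.

\bibitem{GR} W.~Guo and A.~Ram, \textit{Comparing formulas for type $GL_n$ Macdonald polynomials}, Algebr. Comb. \textbf{5} (2022), 849--883; arXiv:2104.02942.

\bibitem{HHL} J.~Haglund, M.~Haiman and N.~Loehr, \textit{A combinatorial formula for non-symmetric Macdonald polynomials}, Amer. J. Math. \textbf{130} (2008), 359--383; arXiv:math/0601693.

\bibitem{KT} M.~Kasatani and Y.~Takeyama, \textit{The quantum Knizhnik--Zamolodchikov equation and non-symmetric Macdonald polynomials}, Funkcial. Ekvac. \textbf{50} (2007), 491--509.

\bibitem{Knop} F.~Knop, \textit{Integrality of two variable Kostka functions}, J. Reine Angew. Math. \textbf{482} (1997), 177--189.

\bibitem{MacdBook} I.~G.~Macdonald, \textit{Symmetric functions and Hall polynomials}, 2nd ed., Clarendon Press, Oxford, 1995.

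\bibitem{MacdAffine} I.~G.~Macdonald, \textit{Affine Hecke algebras and orthogonal polynomials}, Cambridge Tracts in Mathematics \textbf{157}, Cambridge University Press, 2003.

\bibitem{Sahi} S.~Sahi, \textit{Interpolation, integrality, and a generalization of Macdonald's polynomials}, Internat. Math. Res. Notices (1996), no.~10, 457--471.

\end{thebibliography}

\end{document}
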